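\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Da}{\mathcal{D}^{1,p}_a}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title[Struwe-type Decompositions on Arbitrary Open Sets]{Struwe-type Decompositions for Weighted Critical $p$-Laplace Equations on Arbitrary Open Sets}
\author{Claude}
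\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Palais-Smale sequences of the critical Caffarelli-Kohn-Nirenberg $p$-Laplace equation on an arbitrary open subset of $\RR^n$, with no sign condition. On bounded Lipschitz domains whose boundary avoids the origin, every bubble is an entire solution. For the Sobolev exponent and $n\ge3$, this fails for every weaker modulus of continuity of the boundary. For $p<n$ we also determine exactly which functions occur as bubbles on some open set.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $n\ge2$, exponents $1<p<q<\infty$, and real numbers $a\le b$ such that
\begin{equation}\label{eq:par}
\gamma:=\frac np-1-a=\frac nq-b\ne0 .
\end{equation}
Then $b<a+1$, and $a=b$ precisely when $p<n$ and $q=p^\ast:=np/(n-p)$. Write
\[
\|u\|^p:=\int_{\RR^n}|\nabla u|^p|x|^{-ap}\,dx,\qquad |u|_q^q:=\int_{\RR^n}|u|^q|x|^{-bq}\,dx,
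\]
and let $L^q_b$ be the Lebesgue space with norm $|\cdot|_q$. For $U$ open, $\Da(U)$ is the completion of $C_c^\infty(U\setminus\{0\})$ under $\|\cdot\|$. It contains $C_c^\infty(U)$ when $\gamma>0$, and we drop the index $a$ when $a=0$. Let $\Om\subseteq\RR^n$ be \emph{any} open set. We study the problem
\begin{equation}\label{A}\tag{A}
-\dv\left(|x|^{-ap}|\nabla u|^{p-2}\nabla u\right)=|x|^{-bq}|u|^{q-2}u\quad\text{in }\Om,\qquad u\in\Da(\Om).
\end{equation}
Its energy $\phi(u):=\frac1p\|u\|^p-\frac1q|u|_q^q$ is finite by the Caffarelli-Kohn-Nirenberg (CKN) inequality \cite{CKN}. A Palais-Smale sequence, or $(PS)$-sequence, is a sequence $(u_k)$ in $\Da(\Om)$ along which $\phi$ is bounded and $\phi'\to0$ in the dual space.

Chernysh \cite{Ch} decomposed such sequences into bubbles when $p<n$, $\gamma>0$, and $\Om$ is a bounded domain containing the origin. In the main case $a=b$, he assumes that $\partial\Om$ is of class $C^1$, and his bubbles solve a weighted problem in $\RR^n$, an unweighted problem in $\RR^n$, or an unweighted problem in a half-space. We remove every assumption on $\Om$, prove a converse, and find the boundary regularity at which the classical form of the decomposition breaks down. The statement needs two definitions.

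\begin{Def}
A \emph{frame} is a sequence $\sigma=(y_k,\lambda_k)$ in $\RR^n\times(0,\infty)$ of one of the following kinds.
\begin{enumerate}[label=(\alph*)]
\item \emph{Weighted}: $y_k=0$. We then set $M:=\RR^n\setminus\{0\}$, $\rho_a:=|x|^{-ap}$, $\rho_b:=|x|^{-bq}$, $Z(U):=\Da(U)$ and
\[
T_kv(x):=\lambda_k^{-\gamma}\,v(x/\lambda_k).
\]
\item \emph{Unweighted}, allowed only if $a=b$: $|y_k|/\lambda_k\to\infty$. We then set $M:=\RR^n$, $\rho_a=\rho_b:=1$, $Z(U):=\D^{1,p}(U)$ and
\[
T_kv(x):=|x|^{a}\lambda_k^{-n/q}\,v\big((x-y_k)/\lambda_k\big).
\]
\end{enumerate}
In both cases $Z:=Z(\RR^n)$, $Y:=L^q(\rho_b\,dx)$ and $\Om_k:=(\Om-y_k)/\lambda_k$. The \emph{trivial} frame is the constant sequence $(0,1)$. Two frames are \emph{orthogonal} if
\[
d_k(\sigma,\sigma'):=\frac{\lambda_k}{\lambda'_k}+\frac{\lambda_k'}{\lambda_k}+\frac{|y_k-y_k'|}{\lambda_k+\lambda_k'}\to\infty .
\]
\end{Def}

The sets $\Om_k$ need not approach any open set, and their limit is in general a measure. Let $\mu$ be a Borel measure on $M$, with values in $[0,\infty]$, that vanishes on sets of zero $p$-capacity. Using quasi-continuous representatives, put
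\[
E_\mu(v):=\|v\|_Z^p+\int_M|v|^p\,d\mu,\qquad Z_\mu:=\{v\in Z:E_\mu(v)<\infty\}.
\]

\begin{Def}
Given a frame, call $(v_k)$ \emph{admissible} if $v_k\in Z(\Om_k)$, the supports lie in a fixed compact subset of $M$, and $(v_k)$ converges weakly in $Z$. We call $\mu$ a \emph{tangent measure} of $\Om$ in this frame if
\begin{enumerate}[label=($\Gamma$\arabic*)]
\item\label{G1} along every subsequence, $E_\mu(v)\le\liminf\|v_k\|_Z^p$ whenever $(v_k)$ is admissible with limit $v$;
\item\label{G2} each $v\in Z_\mu$ with compact support in $M$ is the limit of an admissible sequence such that $\|v_k\|_Z^p\to E_\mu(v)$.
\end{enumerate}
\end{Def}

Tangent measures always exist along subsequences (Proposition \ref{prop:tangent}). The associated limiting problem, with test functions in $Z_\mu$, is
\begin{equation}\label{B}\tag{B}
-\dv\left(\rho_a|\nabla v|^{p-2}\nabla v\right)+|v|^{p-2}v\,\mu=\rho_b|v|^{q-2}v,\qquad v\in Z_\mu .
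\end{equation}
Solutions with $\mu=0$ will be called \emph{entire}. Finally, for $g\in L^q_b$ we let $Pg\in\Da(\Om)$ be the unique solution $u$ of
\[
-\dv\left(|x|^{-ap}|\nabla u|^{p-2}\nabla u\right)=|x|^{-bq}|g|^{q-2}g\quad\text{in }\Om .
\]

\begin{thm}\label{thm:main}
Let $\Om\subseteq\RR^n$ be open and let $(u_k)$ be a $(PS)$-sequence for \eqref{A}. Along a subsequence, there exist
\begin{enumerate}[label=(\arabic*)]
\item a solution $v_0$ of \eqref{A};
\item pairwise orthogonal frames $\sigma^0,\dots,\sigma^J$, where $J\ge0$ and $\sigma^0$ is trivial;
\item for $1\le j\le J$, a tangent measure $\mu_j$ of $\Om$ in $\sigma^j$ and a non-trivial solution $v_j$ of \eqref{B} with $\mu=\mu_j$,
\end{enumerate}
for which the following hold.
\begin{enumerate}[label=(\roman*)]
\item Expansion:
\[
\Big\|u_k-v_0-\sum_{j=1}^JPT_k^jv_j\Big\|\to0\qquad\text{and}\qquad\Big|u_k-v_0-\sum_{j=1}^JT_k^jv_j\Big|_q\to0 .
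\]
\item Splitting of the norm and of the energy:
\[
\|u_k\|^p\to\|v_0\|^p+\sum_{j=1}^JE_{\mu_j}(v_j),\qquad
\phi(u_k)\to\phi(v_0)+\Big(\frac1p-\frac1q\Big)\sum_{j=1}^JE_{\mu_j}(v_j).
\]
\item Removal of $P$: we have $\|PT_k^jv_j-T_k^jv_j\|\to0$ if and only if $\int|v_j|^p\,d\mu_j=0$.
\end{enumerate}
Conversely, for any data as in (1)--(3), $u_k:=v_0+\sum_{j=1}^JPT_k^jv_j$ is a $(PS)$-sequence satisfying (i)--(iii).
\end{thm}

We call $v_1,\dots,v_J$ \emph{bubbles of $\Om$}. Each $v_j$ is the weak limit of $(T^j_k)^{-1}u_k$, so it is non-negative if the $u_k$ are. On Lipschitz domains, neither the measures nor $P$ are needed, and no separate limiting problem arises at the boundary.

\begin{thm}\label{thm:lip}
Let $a=b$ and let $\Om$ be a bounded Lipschitz domain with $0\notin\partial\Om$. In Theorem \ref{thm:main}, along a further subsequence, each $v_j$ with $j\ge1$ is an entire solution, $\lambda^j_k\to0$, $E_{\mu_j}(v_j)=\|v_j\|_{Z}^p$, and
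\[
\Big\|u_k-v_0-\sum_{j=1}^JT_k^jv_j\Big\|\to0 .
\]
If moreover $u_k\ge0$ or $p=2$, then $y_k^j\in\Om$ and $\dist(y^j_k,\partial\Om)/\lambda_k^j\to\infty$ for $j\ge1$.
\end{thm}

Let $S$ be the best constant in the Sobolev inequality $S\|v\|_{L^{p^\ast}}^p\le\|\nabla v\|_{L^p}^p$. When $a=b=0$, Theorem \ref{thm:lip} and the classification of positive entire solutions \cite{CGS,Sc,Ve} show that non-negative, weakly null $(PS)$-sequences on a bounded Lipschitz domain occur only at integer multiples of $S^{n/p}/n$. This quantization can be lost under any weaker modulus of continuity.

\begin{thm}\label{thm:sharp}
Let $a=b$ and $n\ge3$. Let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\omega(t)/t\to\infty$ as $t\to0$. There exist a bounded domain $\Om\ni0$ and $c_0>0$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The boundary is smooth except at one point. Near that point, $\Om$ is the subgraph of an everywhere differentiable function with modulus of continuity $\omega$.
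\item For every $c>c_0$ there is a non-negative $(PS)$-sequence with $u_k\wto0$ and $\phi(u_k)\to c$, no subsequence of which decomposes into entire solutions as in Theorem \ref{thm:lip}.
\end{enumerate}
If $p\le n-1$, one can take $c_0=S^{n/p}/n$.
\end{thm}

Our last result describes all possible bubbles without reference to measures. It applies to either kind of frame, and we write $v^\pm:=\max(\pm v,0)$.

\begin{thm}\label{thm:univ}
Let $p<n$. There is a bounded domain $\Om_\ast$, depending only on $n$, such that the following are equivalent for $v\in Z\setminus\{0\}$:
\begin{enumerate}[label=(\arabic*)]
\item $v$ is a bubble of some open set;
\item $v$ is a bubble of $\Om_\ast$;
\item $v^+$ and $v^-$ are subsolutions, that is,
\begin{equation}\label{eq:sub}
\int\rho_a|\nabla v^\pm|^{p-2}\nabla v^\pm\cdot\nabla h\le\int\rho_b(v^\pm)^{q-1}h\qquad\text{for all }0\le h\in Z .
\end{equation}
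\end{enumerate}
\end{thm}

For example, let $w$ be a positive entire solution and $t>1$. Then $v=tw$ satisfies \eqref{eq:sub}, and testing \eqref{B} with $v$ gives $\int|v|^p\,d\mu=(t^q-t^p)\|w\|_Z^p>0$. Thus neither the measures nor $P$ can be omitted from Theorem \ref{thm:main}.

\subsection{Earlier Work and a Remaining Question}
The original decomposition is due to Struwe \cite{St}, for $p=2$, $a=b=0$ and smooth bounded domains. Mercuri-Willem \cite{MW} treated $1<p<n$ for asymptotically non-negative sequences, and Chernysh \cite{Ch} introduced the weights. The two kinds of frames come from \cite{Ch}. Our $T_k$ is a variant of his transform that needs no cutoff (Remark \ref{rem:tau}). Profile decompositions of general bounded sequences were developed by Lions \cite{Li} and Solimini \cite{So}.

Measures as limits of Dirichlet conditions go back to Marchenko-Khruslov \cite{MK}, Cioranescu-Murat \cite{CM} and Dal Maso-Mosco \cite{DMo}. We rely on the non-linear compactness theorem of Dal Maso-Defranceschi \cite{DD} and Dal Maso-Murat \cite{DMu}. The map $P$ is modelled on the projection of bubbles used by Bahri-Coron \cite{BC}. The proofs in \cite{MW,Ch} subtract one bubble at a time, using almost everywhere convergence of gradients and the Br\'ezis-Lieb lemma. On a rough set, subtracting $T_kv$ leaves the energy $\int|v|^p\,d\mu$ behind and destroys the boundary condition. We instead regard a $(PS)$-sequence as an approximate fixed point of $P$, and show by convexity that $P$ is asymptotically additive over orthogonal frames.

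Solutions in a half-space are known to extend by zero to entire solutions. This follows from Pohozaev identities of Esteban-Lions \cite{EL}, Mercuri-Willem \cite{MW} and Farina-Mercuri-Willem \cite{FMW}, which use regularity up to the boundary. Theorem \ref{thm:lip} requires the same fact for Lipschitz epigraphs. We obtain it from one-sided translations, in the spirit of Savar\'e \cite{Sa}.

We do not decide whether the last assertion of Theorem \ref{thm:lip} holds for sign-changing sequences when $p\ne2$ and $n\ge3$. For smooth domains this amounts to the conjecture of \cite{FMW} that the half-space problem has only the zero solution. Mercuri recently proved that conjecture in the plane \cite{Me1} and under axial symmetry \cite{Me2}, and so removed the half-space bubbles from Chernysh's theorem in those cases. His compactness results concern bounded domains of class at least $C^1$.

\subsection{Organization}
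In \S2 we express the $(PS)$ property through $P$. Frames are studied in \S3 and tangent measures in \S4. The additivity of $P$ is proved in \S5. Theorems \ref{thm:main}--\ref{thm:univ} are then proved, in order, in \S\S6--9.

\section{Weighted Spaces and Approximate Fixed Points}

Integrating $\dv(x|x|^{-ap-p})=p\gamma|x|^{-ap-p}$ against $|u|^p$ gives Hardy's inequality
\begin{equation}\label{eq:hardy}
|\gamma|\,\big\||x|^{-a-1}u\big\|_{L^p}\le\|u\|,\qquad u\in\Da(\RR^n).
\end{equation}
On $A_t:=\{t<|x|<2t\}$, the Sobolev inequality and scaling bound $|u\mathbf 1_{A_t}|_q^p$ by a constant times $\int_{A_t}(|\nabla u|^p+|u|^p|x|^{-p})|x|^{-ap}$. Summing over dyadic $t$ yields
\begin{equation}\label{eq:refined}
|u|_q^q\le C\|u\|^p\sup_{t>0}|u\mathbf 1_{A_t}|_q^{q-p}.
\end{equation}
In particular, the CKN inequality $|u|_q\le C\|u\|$ holds throughout the range \eqref{eq:par}.

We use two standard properties of Lebesgue spaces. First, for $1<s<\infty$, the map $f\mapsto|f|^{s-2}f$ is uniformly continuous from bounded subsets of $L^s$ to $L^{s'}$, where $s'=s/(s-1)$. Second, by uniform convexity, bounded sequences satisfy
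\begin{equation}\label{eq:uc}
\tfrac12\|u_k\|^p+\tfrac12\|w_k\|^p-\big\|\tfrac12(u_k+w_k)\big\|^p\to0\quad\Longrightarrow\quad\|u_k-w_k\|\to0 .
\end{equation}

Put $N(s):=|s|^{q-2}s$. The function $Pg$ is the unique minimizer on $\Da(\Om)$ of
\[
I_g(u):=\frac1p\|u\|^p-\int N(g)\,u\,|x|^{-bq}\,dx .
\]
It satisfies $\|Pg\|^{p-1}\le C|g|_q^{q-1}$, and $Pg\ge0$ if $g\ge0$.

\begin{lem}\label{lem:P}
Let $(g_k)$ and $(h_k)$ be bounded in $L^q_b$, and let $u_k\in\Da(\Om)$.
\begin{enumerate}[label=(\alph*)]
\item If $(u_k)$ is bounded and $I_{g_k}(u_k)-I_{g_k}(Pg_k)\to0$, then $\|u_k-Pg_k\|\to0$.
\item If $|g_k-h_k|_q\to0$, then $\|Pg_k-Ph_k\|\to0$.
\item $(u_k)$ is a $(PS)$-sequence if and only if it is bounded and $\|u_k-Pu_k\|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), combine $I_{g_k}(\frac12(u_k+Pg_k))\ge I_{g_k}(Pg_k)$ with \eqref{eq:uc}. In (b), $I_{g_k}-I_{h_k}\to0$ uniformly on bounded sets, so (a) applies to $u_k=Ph_k$.

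A $(PS)$-sequence is bounded because
\begin{equation}\label{eq:level}
\phi(u)-\tfrac1q\langle\phi'(u),u\rangle=\big(\tfrac1p-\tfrac1q\big)\|u\|^p .
\end{equation}
Since $\phi'(u)=I_u'(u)$, convexity gives $I_u(u)-I_u(Pu)\le\langle\phi'(u),u-Pu\rangle$. Hence (a) yields one implication in (c). The other follows from $\phi'(u)=I_u'(u)-I_u'(Pu)$ and the uniform continuity recalled above.
\end{proof}

\begin{lem}\label{lem:cut}
Fix a kind of frame, and let $F\subset M$ be finite, with $F=\varnothing$ unless $p<n$. There are $\chi_i\in C_c^\infty(M\setminus F;[0,1])$, equal to $1$ on any given compact subset of $M\setminus F$ for large $i$, such that for all $v\in Z$
\[
\int\rho_a|v|^p|\nabla\chi_i|^p\to0 .
\]
Consequently $\chi_iv\to v$ in $Z$, and $E_\mu(\chi_iv)\to E_\mu(v)$ for every $\mu$ as in \S1.
\end{lem}

\begin{proof}
Cut off at scale $i$ near infinity, and at scale $1/i$ near each point of $F\cup(\RR^n\setminus M)$. On the transition regions, $|\nabla\chi_i|$ is bounded by $C/|x|$ or by $C/|x-z|$ with $z\in F$. The first claim follows by dominated convergence from \eqref{eq:hardy} and the unweighted Hardy inequality, localized near $z$ where needed. For the last claim use Fatou's lemma, $\chi_i\le1$ and $\mu(F)=0$.
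\end{proof}

\section{Frames and Profiles}

\begin{lem}\label{lem:T}
In any frame, $T_k$ is an isometry of $Y$ onto $L^q_b$. It is also an isomorphism of $Z$ onto $\Da(\RR^n)$ that maps $Z(\Om_k)$ onto $\Da(\Om)$, and the norms of $T_k^{\pm1}$ are bounded. There are vector fields $\xi_k$, tending to $0$ locally uniformly, such that
\begin{equation}\label{eq:T}
\int_{y_k+\lambda_kK}|\nabla T_kv|^p|x|^{-ap}=\int_K\rho_a|\nabla v+v\xi_k|^p
\end{equation}
for all Borel sets $K$ and $v\in Z$. Moreover $\|T_kv\|\to\|v\|_Z$.
\end{lem}

\begin{proof}
In a weighted frame this is a change of variables, with $\xi_k=0$. In an unweighted frame write $u=|x|^aV$, so that $|u|_q=\|V\|_{L^q}$ and
\[
|x|^{-a}\nabla u=\nabla V+aV\,x/|x|^2 .
\]
The $L^p$-norm of the last term is at most $C\|u\|$ by \eqref{eq:hardy}, and at most $C\|\nabla V\|_{L^p}$ by the unweighted Hardy inequality. Points have zero capacity, so the mapping properties follow. Rescaling gives \eqref{eq:T} with $\xi_k(x)=a(x+y_k/\lambda_k)/|x+y_k/\lambda_k|^2$. The last claim is clear for $v\in C_c^\infty$ and extends by density.
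\end{proof}

\begin{rem}\label{rem:tau}
Let $\tau^-_{y,\lambda}$ be the transform of \cite{Ch}. In an unweighted frame, for $v\in C_c^\infty$ and large $k$, we have $\tau^-_{y_k,\lambda_k}v=T_k(m_kv)$, where $m_k(x)=|y_k|^a|y_k+\lambda_kx|^{-a}\to1$ in $C^1_{\rm loc}$. Both transforms are uniformly bounded (see \cite[Lemma 3.2]{Ch}), so $\|T_kv-\tau^-_{y_k,\lambda_k}v\|\to0$ for every $v\in Z$. Either may therefore be used in Theorem \ref{thm:lip}.
\end{rem}

A bounded sequence $(u_k)$ in $\Da(\RR^n)$ has \emph{profile} $v$ in a frame if $T_k^{-1}u_k\wto v$ in $Z$, or equivalently in $Y$. The convergence is then strong in $L^p_{\rm loc}(M)$. Profiles always exist along subsequences. When several frames $\sigma^j$ are present, we index their objects by $j$.

\begin{lem}\label{lem:sep}
Let $\sigma^1,\dots,\sigma^J$ be pairwise orthogonal frames.
\begin{enumerate}[label=(\alph*)]
\item Along a subsequence, there are finite sets $F_j\subset M_j$, empty if $a<b$, such that for all compact $K_j\subset M_j\setminus F_j$ the sets $y_k^j+\lambda_k^jK_j$ are pairwise disjoint for large $k$.
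\item If $g_j\in Y_j$, then $(T_k^i)^{-1}T_k^jg_j\wto0$ in $Y_i$ for $i\ne j$, and
\[
N\Big(\sum_jT_k^jg_j\Big)-\sum_jN(T_k^jg_j)\to0\quad\text{in }L^{q'}(|x|^{-bq}dx).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider a pair $i\ne j$. If $|y_k^i-y_k^j|/(\lambda_k^i+\lambda_k^j)\to\infty$, the two sets are eventually disjoint. Otherwise, after taking a subsequence and possibly exchanging $i$ and $j$, we have $\lambda_k^j/\lambda_k^i\to0$ and $(y_k^j-y_k^i)/\lambda_k^i\to z$. In the coordinates of $\sigma^i$ the $j$-th set shrinks to $z$, so it suffices to put $z$ in $F_i$ if $z\in M_i$. When $a<b$ we have $z=0\notin M_i$. This proves (a).

Along that subsequence, (b) is immediate if each $g_j$ has compact support in $M_j\setminus F_j$, and it follows in general by density. Since we may start from any subsequence, (b) holds for the whole sequence.
\end{proof}

\begin{lem}\label{lem:rem}
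Let $(u_k)$ be bounded in $\Da(\RR^n)$, with profiles $v_j$ in finitely many pairwise orthogonal frames $\sigma^j$. Suppose that no subsequence has a non-zero profile in a frame orthogonal to all the $\sigma^j$. Then $|u_k-\sum_jT_k^jv_j|_q\to0$.
\end{lem}

\begin{proof}
The sequence $r_k:=u_k-\sum_jT_k^jv_j$ is bounded in $\Da(\RR^n)$ and has profile $0$ in each $\sigma^j$. For an arbitrary sequence $\sigma=(y_k,\lambda_k)$, put
\[
r_k^\sigma(x):=\lambda_k^{n/q}\,\big(|\cdot|^{-b}r_k\big)(y_k+\lambda_kx).
\]
If $\sigma$ is a frame, then $r_k^\sigma=\rho_b^{1/q}T_k^{-1}r_k$. If $d_k(\sigma,\sigma')$ is bounded, then $r_k^\sigma$ and $r_k^{\sigma'}$ differ by translations and dilations from a compact set. In that case one is weakly null in $L^q$ if and only if the other is.

Suppose that $|r_k|_q\ge\delta>0$ along a subsequence. We claim that a further subsequence of $(r_k)$ has a non-zero profile in some frame $\sigma$. If $a<b$, this follows from \eqref{eq:refined} and the compactness of $W^{1,p}(A_1)\subset L^q(A_1)$. If $a=b$, we use the theorem of Lions and Solimini \cite{Li,So}: a bounded sequence in $\D^{1,p}(\RR^n)$ that is weakly null after every sequence of translations and norm-preserving dilations tends to $0$ in $L^{p^\ast}$. Applied to $|x|^{-a}r_k$, it gives $\sigma$ such that a subsequence of $r_k^\sigma$ has a non-zero weak limit. We may assume that either $|y_k|/\lambda_k\to\infty$, so that $\sigma$ is a frame, or $|y_k|/\lambda_k$ is bounded, in which case we replace $\sigma$ by $(0,\lambda_k)$. The claim follows.

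By the first paragraph, $\sigma$ is orthogonal to every $\sigma^j$. Lemma \ref{lem:sep}(b) then shows that $(u_k)$ has the same non-zero profile in $\sigma$, a contradiction.
\end{proof}

\section{Limits of Rescaled Domains}

We quote the following compactness theorem \cite{DD,DMu}. Let $D\subset\RR^n$ be bounded and open, let $\rho$ be continuous and positive on $\overline D$, and let $U_k\subseteq D$ be open. Consider the functionals on $L^p(D)$ equal to $\int\rho|\nabla v|^p$ on $W_0^{1,p}(U_k)$ and to $+\infty$ elsewhere. Then a subsequence $\Gamma$-converges in $L^p(D)$ to the functional equal to
\[
\int_D\rho|\nabla v|^p+\int_D|v|^p\,d\nu
\]
on $W_0^{1,p}(D)$ and to $+\infty$ elsewhere. Here $\nu$ is a $[0,\infty]$-valued Borel measure vanishing on sets of zero $p$-capacity. (In \cite{DMu} the result is phrased as weak convergence of the solutions for every right-hand side. By homogeneity the minimum values then converge, which gives the form above by convex duality.)

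\begin{prop}\label{prop:tangent}
Every frame has a subsequence in which $\Om$ has a tangent measure.
\end{prop}

\begin{proof}
Exhaust $M$ by bounded open sets with $\overline{D_m}\subset D_{m+1}$. Apply the quoted theorem to $\Om_k\cap D_m$ with $\rho=\rho_a$. A diagonal subsequence gives measures $\nu_m$ and limit functionals $E_m$ for all $m$.

Let $v\in Z$ have compact support in $D_m$, and let $l\ge m$. Clearly $E_l(v)\le E_m(v)$. If $E_l(v)<\infty$, take $v_k\in W^{1,p}_0(\Om_k\cap D_l)$ with $v_k\to v$ in $L^p$ and $\|v_k\|_Z^p\to E_l(v)$. Let $\chi\in C_c^\infty(D_m;[0,1])$ equal $1$ near $\supp v$. Then $v_k\nabla\chi\to0$ in $L^p$, so $E_m(v)\le\liminf\|\chi v_k\|_Z^p\le E_l(v)$. Hence $\int|v|^pd\nu_m=\int|v|^pd\nu_l$.

Choose a locally finite family $0\le\theta_m\in C^1_c(D_m)$ with $\sum\theta_m^p=1$ on $M$, and set $\mu:=\sum\theta_m^p\nu_m$. If $v\in Z$ has compact support in $M$ and $l$ is large, then
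\[
\int|v|^pd\mu=\sum_m\int|\theta_mv|^pd\nu_m=\sum_m\int|\theta_mv|^pd\nu_l=\int|v|^pd\nu_l .
\]
Thus $E_\mu(v)=E_l(v)$, and \ref{G1}, \ref{G2} follow from the $\Gamma$-convergence on $D_l$.
\end{proof}

\begin{lem}\label{lem:geom}
Let $\mu$ be a tangent measure in some frame. Let $U\subseteq M$ be open with locally Lipschitz boundary in $M$, the cases $U=\varnothing$ and $U=M$ included. Suppose that each compact subset of $U$ eventually lies in $\Om_k$, and that each compact subset of $M\setminus\overline U$ is eventually disjoint from $\Om_k$. Then $Z_\mu=Z(U)$, and $\int|v|^pd\mu=0$ for all $v\in Z(U)$.
\end{lem}

\begin{proof}
Let $v\in Z_\mu$ and take $\chi_i$ from Lemma \ref{lem:cut} with $F=\varnothing$. By \ref{G2}, $\chi_iv$ vanishes a.e.\ outside $\overline U$. As $\partial U$ is locally Lipschitz, $\chi_iv\in Z(U)$, and therefore $v\in Z(U)$.

If $v\in C_c^\infty(U)$, then \ref{G1} for the constant sequence gives $\int|v|^pd\mu=0$. This extends to $Z(U)$ by Fatou's lemma, because convergence in $Z$ implies quasi-everywhere convergence of a subsequence.
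\end{proof}

\section{Energy and the Projection of Bubbles}

In this section, $\sigma^j$ are finitely many pairwise orthogonal frames with tangent measures $\mu_j$. In a frame with tangent measure $\mu$, a \emph{recovery sequence} for $w\in Z_\mu$ is a sequence $(z_k)$ in $\Da(\Om)$ with profile $w$ such that $\|z_k\|^p\to E_\mu(w)$.

\begin{lem}\label{lem:rec}
\begin{enumerate}[label=(\alph*)]
\item If $(u_k)$ is bounded in $\Da(\Om)$ and has profile $v_j$ in $\sigma^j$, then $\sum_jE_{\mu_j}(v_j)\le\liminf\|u_k\|^p$.
\item Every $w_j\in Z_{\mu_j}$ has a recovery sequence $(z_k^j)$.
\item Any such sequences satisfy $|z_k^j-T_k^jw_j|_q\to0$ and $\|\sum_jz_k^j\|^p\to\sum_jE_{\mu_j}(w_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (c) we may pass to subsequences, so let $F_j$ be given by Lemma \ref{lem:sep}. Fix $j$ and drop it from the notation. Take $\chi_i$ from Lemma \ref{lem:cut} and put $K_i:=\supp\chi_i$. With $\hat u_k:=T_k^{-1}u_k$, the sequence $(\chi_i\hat u_k)_k$ is admissible with limit $\chi_iv$, and
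\[
\nabla(\chi_i\hat u_k)=\chi_i(\nabla\hat u_k+\hat u_k\xi_k)+v\nabla\chi_i+o(1)\quad\text{in }L^p(\rho_a\,dx).
\]
Hence \ref{G1}, \eqref{eq:T} and Lemma \ref{lem:cut} give
\begin{equation}\label{eq:loc}
E_\mu(v)\le\liminf_{i\to\infty}\liminf_{k\to\infty}\int_{y_k+\lambda_kK_i}|\nabla u_k|^p|x|^{-ap}.
\end{equation}
For fixed $i$, the domains of integration belonging to different frames are eventually disjoint. Summing over the frames proves (a).

For (b), take $F=\varnothing$ and let $(w_{i,k})_k$ be given by \ref{G2} for $\chi_iw$. By \eqref{eq:T}, $\|T_kw_{i,k}\|^p\to E_\mu(\chi_iw)$ as $k\to\infty$. If $i(k)\to\infty$ slowly enough, then $w_{i(k),k}\to w$ in $L^p_{\rm loc}(M)$, and $z_k:=T_kw_{i(k),k}$ is a recovery sequence.

For (c), suppose that a subsequence of $(z^j_k)$ has profile $w'$ in a frame orthogonal to $\sigma^j$. By Proposition \ref{prop:tangent} and (a), $E_{\mu_j}(w_j)+\|w'\|_Z^p\le E_{\mu_j}(w_j)$, so $w'=0$. Lemma \ref{lem:rem} now gives the first claim. Next, \eqref{eq:loc} applied to $z_k^j$ shows that
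\[
\lim_{i\to\infty}\limsup_{k\to\infty}\int_{\RR^n\setminus(y^j_k+\lambda^j_kK^j_i)}|\nabla z_k^j|^p|x|^{-ap}=0 .
\]
The gradients of the $z_k^j$ thus have disjoint supports up to arbitrarily small errors in $L^p(|x|^{-ap}dx)$. This proves the second claim.
\end{proof}

The space $Z_\mu$, normed by $E_\mu^{1/p}$, is reflexive. For $g\in Y$, let $P_\mu g$ be the unique minimizer on $Z_\mu$ of
\[
I^\mu_g(w):=\frac1pE_\mu(w)-\int\rho_bN(g)w .
\]
Then $v$ solves \eqref{B} if and only if $P_\mu v=v$.

\begin{prop}\label{prop:add}
Let $g_j\in Y_j$. Then $(PT_k^jg_j)$ is a recovery sequence for $P_{\mu_j}g_j$, and
\[
\Big\|P\Big(\sum_jT_k^jg_j\Big)-\sum_jPT_k^jg_j\Big\|\to0 .
\]
\end{prop}

\begin{proof}
Put $G_k:=\sum_jT_k^jg_j$, $w_j:=P_{\mu_j}g_j$ and $m:=\sum_jI^{\mu_j}_{g_j}(w_j)$. If $(u_k)$ is bounded in $\Da(\Om)$ with profiles $v_j$, then Lemma \ref{lem:sep}(b) and a change of variables give
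\begin{equation}\label{eq:lin}
\int N(G_k)u_k|x|^{-bq}=\sum_j\int\rho_{b,j}N(g_j)\,(T_k^j)^{-1}u_k+o(1)\to\sum_j\int\rho_{b,j}N(g_j)v_j .
\end{equation}
Applying this and Lemma \ref{lem:rec}(a) to subsequences of $(PG_k)$, we obtain $\liminf I_{G_k}(PG_k)\ge m$.

Let $(z_k^j)$ be recovery sequences for the $w_j$, and put $z_k:=\sum_jz_k^j$. By Lemmas \ref{lem:rec}(c) and \ref{lem:sep}(b), $(z_k)$ has profile $w_j$ in $\sigma^j$. Hence $I_{G_k}(z_k)\to m$ by \eqref{eq:lin} and Lemma \ref{lem:rec}(c). Since $PG_k$ minimizes $I_{G_k}$, Lemma \ref{lem:P}(a) yields $\|PG_k-z_k\|\to0$. The same argument for the single frame $\sigma^j$ gives $\|PT_k^jg_j-z_k^j\|\to0$. Both assertions follow.
\end{proof}

\section{The Proof When $\Om$ Is Arbitrary}

We prove Theorem \ref{thm:main}. By Lemma \ref{lem:P}(c), $(u_k)$ is bounded, and we may assume that $u_k\wto v_0$.

\step{1} We claim that there is $\delta>0$ such that every non-zero profile $v$ of a subsequence of $(u_k)$ satisfies $\|v\|_Z\ge\delta$.

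Let $\hat u_k:=T_k^{-1}u_k$ and $\Theta_L(s):=\max(-L,\min(s,L))$. Take $\chi_i$ from Lemma \ref{lem:cut} with $F=\varnothing$. We test $\phi'(u_k)$ with the bounded sequence $T_k(\chi_i\Theta_L(\hat u_k))\in\Da(\Om)$. As $\xi_k\to0$ uniformly on $\supp\chi_i$, we obtain
\[
\int\rho_a\chi_i|\nabla\Theta_L(\hat u_k)|^p\le\int\rho_b\chi_iN(\hat u_k)\Theta_L(\hat u_k)+C\Big(\int\rho_a|\hat u_k|^p|\nabla\chi_i|^p\Big)^{1/p}+o(1),
\]
with $C$ independent of $i$ and $L$. The first integrand on the right converges in measure and is bounded in $L^{q'}(\supp\chi_i)$, so it converges in $L^1$. Let $k\to\infty$, using weak lower semicontinuity on the left, and then let $L,i\to\infty$. This gives $\|v\|_Z^p\le\|v\|_Y^q\le C\|v\|_Z^q$, which proves the claim.

\step{2} Consider all subsequences of $(u_k)$, together with all families of pairwise orthogonal frames $\sigma^0,\dots,\sigma^J$ in which $\sigma^0$ is trivial and the profiles $v_1,\dots,v_J$ exist and are non-zero. By Proposition \ref{prop:tangent}, we may always assume that the frames have tangent measures $\mu_j$. Step 1 and Lemma \ref{lem:rec}(a) give $J\delta^p\le\sup_k\|u_k\|^p$. We may therefore choose the subsequence and the family so that $J$ is maximal. Lemma \ref{lem:rem} then yields
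\begin{equation}\label{eq:Lq}
\Big|u_k-\sum_{j=0}^JT_k^jv_j\Big|_q\to0 .
\end{equation}

\step{3} By Lemma \ref{lem:P}(b),(c), \eqref{eq:Lq} and Proposition \ref{prop:add},
\[
u_k=Pu_k+o(1)=P\Big(\sum_{j=0}^JT_k^jv_j\Big)+o(1)=Pv_0+\sum_{j=1}^JPT_k^jv_j+o(1)
\]
in $\Da(\Om)$. Moreover $|PT_k^jv_j-T_k^jP_{\mu_j}v_j|_q\to0$ by Lemma \ref{lem:rec}(c). Taking profiles in each frame, we find $v_0=Pv_0$ and $v_j=P_{\mu_j}v_j$. So $v_0$ solves \eqref{A}, each $v_j$ solves \eqref{B}, and (i) holds. Lemma \ref{lem:rec}(c) gives the limit of $\|u_k\|^p$ in (ii), and \eqref{eq:level} gives that of $\phi(u_k)$.

\step{4} To prove (iii), drop the index $j$. We know that $\|PT_kv\|^p\to E_\mu(v)$ and $\|T_kv\|^p\to\|v\|_Z^p$, so the condition $\int|v|^pd\mu=0$ is necessary. Suppose it holds. The sequence $\frac12(PT_kv+T_kv)$ has profile $v$. By \eqref{eq:T} on compact sets and weak lower semicontinuity, the lower limit of its norm is at least $\|v\|_Z$. Now \eqref{eq:uc} gives $\|PT_kv-T_kv\|\to0$.

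\step{5} Conversely, take data as in (1)--(3). Then $u_k=\sum_{j=0}^JPT_k^jv_j$ is bounded. Since $Pv_0=v_0$ and $P_{\mu_j}v_j=v_j$, Proposition \ref{prop:add} and Lemma \ref{lem:rec}(c) give \eqref{eq:Lq}. Consequently
\[
Pu_k=P\Big(\sum_{j=0}^JT_k^jv_j\Big)+o(1)=u_k+o(1).
\]
By Lemma \ref{lem:P}(c), $(u_k)$ is a $(PS)$-sequence, and Steps 3 and 4 apply to it. \qed

\section{The Proof When $\Om$ Is Lipschitz}

In this section and the next, $a=b$, so that $p<n$ and $q=p^\ast$.

\begin{prop}\label{prop:ext}
Let $U=\{(x',x_n):x_n>g(x')\}$, where $g:\RR^{n-1}\to\RR$ is Lipschitz. If $v\in\D^{1,p}(U)$ solves $-\Delta_pv=N(v)$ in $U$, then its extension by zero solves this equation in $\RR^n$. If moreover $v\ge0$ or $p=2$, then $v=0$.
\end{prop}

\begin{proof}
We first recall the usual argument for higher integrability. Let $s\ge1$, $m:=\min(|v|,L)$ and $w:=vm^{s-1}$. Testing with $vm^{p(s-1)}$ gives, for every $K>0$,
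\[
s^{-p}S\|w\|_{L^q}^p\le\int|v|^{q-p}|w|^p\le K^{p(s-1)}\|v\|_{L^q}^q+\|v\mathbf 1_{\{|v|>K\}}\|_{L^q}^{q-p}\|w\|_{L^q}^p .
\]
Choose $K$ large enough to absorb the last term, and let $L\to\infty$. This shows that $v\in L^{sq}$ for all $s\ge1$. Since $(q-1)p'\ge q$, we have $N(v)\in L^{p'}$. Hence $|v|^q\in W^{1,1}(\RR^n)$ and $\int N(v)\partial_nv=0$.

For $t>0$, the function $v_t:=v(\cdot-te_n)$ lies in $\D^{1,p}(U+te_n)\subseteq\D^{1,p}(U)$. Also $(v_t-v)/t\to-\partial_nv$ in $L^p$ as $t\to0$. Testing with $v_t-v$ therefore gives
\[
\int|\nabla v|^{p-2}\nabla v\cdot\nabla v_t=\int|\nabla v|^p+o(t).
\]
Put $\Sigma_t:=U\setminus(U+te_n)$. By Young's inequality on $U+te_n$, the left side is at most
\[
\frac1{p'}\int_{U+te_n}|\nabla v|^p+\frac1p\int|\nabla v_t|^p=\int|\nabla v|^p-\frac1{p'}\int_{\Sigma_t}|\nabla v|^p .
\]
We conclude that $\int_{\Sigma_t}|\nabla v|^p=o(t)$.

Now let $h\in C_c^\infty(\RR^n)$ and $\zeta_t:=\min\big(1,(x_n-g(x'))^+/t\big)$. Then $h\zeta_t\in\D^{1,p}(U)$. Since $|\Sigma_t\cap\supp h|\le Ct$,
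\[
\int|h||\nabla v|^{p-1}|\nabla\zeta_t|\le\frac Ct\Big(\int_{\Sigma_t}|\nabla v|^p\Big)^{1/p'}t^{1/p}\to0 .
\]
Testing with $h\zeta_t$ and letting $t\to0$ proves the equation in $\RR^n$.

This entire solution vanishes on an open set. If $v\ge0$, then $v=0$ by the strong maximum principle. If $p=2$, then $v$ is locally bounded by elliptic regularity, and $v=0$ by unique continuation for $\Delta+|v|^{q-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Fix $j\ge1$, drop it from the notation, and pass to subsequences freely. In each case below, Lemma \ref{lem:geom} applies with some $U$. Necessarily $U\ne\varnothing$, because $v\ne0$.

Suppose that the frame is weighted. It is orthogonal to the trivial frame, so $\lambda_k\to0$ or $\lambda_k\to\infty$. We get $U=M$ if $\lambda_k\to0$ and $0\in\Om$, and $U=\varnothing$ otherwise.

Suppose next that the frame is unweighted and $\dist(y_k,\partial\Om)/\lambda_k\to\infty$. We get $U=\RR^n$ if $y_k\in\Om$, and $U=\varnothing$ otherwise. In the first case $(y_k)$ is bounded, so $\lambda_k\to0$.

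Finally, suppose that the frame is unweighted and $\dist(y_k,\partial\Om)\le C\lambda_k$. Then $|y_k|\le C+C\lambda_k$. This forces $\lambda_k\to0$, and we may assume $y_k\to y\in\partial\Om$. Near $y$, in rotated coordinates, $\Om$ is the epigraph of a Lipschitz function $g_0$. On each fixed ball, $\Om_k$ is eventually the epigraph of
\[
g_k(x'):=\lambda_k^{-1}\big(g_0(y_k'+\lambda_kx')-y_{k,n}\big).
\]
These functions are equi-Lipschitz and bounded at $0$. A subsequence converges locally uniformly to a Lipschitz function $g$, and $U$ is the epigraph of $g$. By Proposition \ref{prop:ext}, $v$ is entire, and this case cannot occur if $u_k\ge0$ or $p=2$.

In all cases $v$ is entire and $\int|v|^pd\mu=0$. Theorem \ref{thm:main}(iii) completes the proof.
\end{proof}

\begin{rem}
The argument for weighted frames uses no boundary regularity, so for $a<b$ it recovers \cite[Theorem 1]{Ch}. When $n=2$, Mercuri \cite[Theorem A]{Me1} shows that a $C^{1,\alpha}_{\rm loc}$ solution of $-\Delta_pv=N(v)$ in the plane that vanishes on an open set is zero. With that result, the last assertion of Theorem \ref{thm:lip} also holds for all $(PS)$-sequences when $n=2$.
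\end{rem}

\section{The Failure Beyond Lipschitz Domains}

We prove Theorem \ref{thm:sharp}. The bubbles will live on the hollow cylinders
\[
U_r:=\{(x',x_n):r<|x'|<1\},\qquad0<r<1 .
\]
Let $S(r)\ge S$ be the infimum of $\|\nabla v\|_{L^p}^p$ over all $v\in\D^{1,p}(U_r)$ that depend only on $(|x'|,x_n)$ and satisfy $\|v\|_{L^q}=1$.

\begin{lem}\label{lem:cyl}
Let $n\ge3$. The equation $-\Delta_pv=N(v)$ in $U_r$ has a solution $0\le v_r\in\D^{1,p}(U_r)$ with $\|\nabla v_r\|_{L^p}^p=S(r)^{n/p}$. The function $S(r)$ is continuous and tends to $\infty$ as $r\to1$. If $p\le n-1$, it tends to $S$ as $r\to0$.
\end{lem}

\begin{proof}
The competitors are functions in $W_0^{1,p}$ of the planar strip $(r,1)\times\RR$. The integrals carry the weight $|x'|^{n-2}$, which is bounded above and below. As $1/p>1/q>1/p-1/2$, the exponent $q$ is subcritical in the plane. Summing the Poincar\'e-Sobolev inequality over the rectangles $(r,1)\times(m,m+1)$ gives
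\[
\|v\|_{L^q}^q\le C\|\nabla v\|_{L^p}^p\sup_{m\in\mathbb Z}\|v\|^{q-p}_{L^q(\{m<x_n<m+1\})}.
\]
Hence, after vertical translations, some minimizing sequence $(w_k)$ converges weakly and in $L^q_{\rm loc}(\RR^n)$ to a function $w$ with $\theta:=\|w\|_{L^q}^q\in(0,1]$.

Apply the definition of $S(r)$ to $\chi(x_n)w_k$, where $\chi=0$ on $[-R,R]$, $\chi=1$ off $[-2R,2R]$, and $\chi$ is affine in between. As $(w_k)$ is bounded in $L^p$, we obtain
\[
\|\nabla w_k\|_{L^p}^p\ge\int_{|x_n|<R}|\nabla w_k|^p+S(r)\Big(1-\int_{|x_n|<2R}|w_k|^q\Big)^{p/q}-\frac CR .
\]
Letting $k\to\infty$ and then $R\to\infty$ gives $1\ge\theta^{p/q}+(1-\theta)^{p/q}$. So $\theta=1$, and $|w|$ is a minimizer. A multiple $v_r$ of $|w|$ solves the equation against symmetric test functions and has the stated norm. Averaging test functions over $O(n-1)$ shows that it is a solution in $U_r$.

An affine change of the variable $|x'|$ from $(r,1)$ to $(r',1)$ changes both integrals by factors that tend uniformly to $1$ as $r'\to r$. This proves continuity. For $r\ge1/2$, planar scaling gives
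\[
S(r)\ge c(1-r)^{2-p-2p/q}=c(1-r)^{-p(n-2)/n},
\]
which tends to $\infty$ as $r\to1$. If $p\le n-1$, points of $\RR^{n-1}$ have zero $p$-capacity. A radial function in $C_c^\infty(B(0,1))$ that is almost optimal for $S$ can then be cut off near the axis, by a function of $|x'|$, at arbitrarily small cost. Thus $S(r)\to S$ as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{Step 1}. We construct $\Om$. Let $(r_k)_{k\ge1}$ be dense in $(0,1)$. Choose $\psi_k\in C_c^\infty(\{r_k<|x'|<1\};[0,1])$ equal to $1$ where $r_k+1/k\le|x'|\le1-1/k$. Put $L_k:=2k\|\nabla\psi_k\|_{L^\infty}$. Pick $t_k>0$ such that $L_kt\le2^{-k}\omega(t)$ for $0<t\le t_k$. Then pick $\lambda_k>0$ with
\[
2k\lambda_k\le\min\big(8^{-k},2^{-k}\omega(t_k)\big).
\]
With $z_k:=2^{-k}e_1\in\RR^{n-1}$, define
\[
f_k(x'):=2k\lambda_k\,\psi_k\Big(\frac{x'-z_k}{\lambda_k}\Big),\qquad f:=\sum_{k\ge1}f_k .
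\]
Over a distance $t$, the oscillation of $f_k$ is at most $\min(L_kt,2k\lambda_k)\le2^{-k}\omega(t)$. So $f$ has modulus of continuity $\omega$. The supports of the $f_k$ are disjoint and accumulate only at $0$, and $0\le f\le C|x'|^3$. Hence $f$ is smooth away from $0$ and differentiable at $0$.

Let $\Om'$ be a smooth bounded convex domain with $0\in\Om'\subset\{x_n<1\}$ whose boundary contains the disc $\{|x'|\le1,\ x_n=1\}$. Then
\[
\Om:=\Om'\cup\{1\le x_n<1+f(x')\}
\]
has property (1).

\step{2} Put $c_0:=\inf_rS(r)^{n/p}/n$, which equals $S^{n/p}/n$ if $p\le n-1$. Given $c>c_0$, Lemma \ref{lem:cyl} provides $r$ with $S(r)^{n/p}/n=c$. Consider the unweighted frame $\sigma=(y_k,\lambda_k)$, where $y_k:=(z_k,1+k\lambda_k)$. Since $2^k\lambda_k\to0$, on each fixed ball $\Om_k$ eventually coincides with
\[
\{x_n<2k\psi_k(x')-k\}.
\]
Pass to a subsequence along which $r_k\to r$ and a tangent measure exists. Lemma \ref{lem:geom} applies with $U=U_r$, so $v_r$ solves \eqref{B}. By the converse in Theorem \ref{thm:main}, $u_k:=PT_kv_r\ge0$ is a weakly null $(PS)$-sequence with $\phi(u_k)\to c$. Its profile in $\sigma$ is $v_r$.

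\step{3} Suppose that a subsequence decomposes as in Theorem \ref{thm:lip}, with frames $\sigma^j$ and profiles $v_j$. By Lemma \ref{lem:sep}(b), $\sigma$ is not orthogonal to all of the $\sigma^j$. So some $d_k(\sigma,\sigma^j)$ is bounded along a subsequence. Then $\sigma^j$ is unweighted, and $v_r$ is a rescaled translate of the entire solution $v_j$. But $v_r$ is non-negative, non-zero, and vanishes outside $U_r$. This contradicts the strong maximum principle.
\end{proof}

\section{The Characterization of Bubbles}

We prove Theorem \ref{thm:univ}. It is trivial that (2) implies (1).

\step{1} We show that (1) implies (3). Let $v$ solve \eqref{B} and let $0\le h\in C_c^\infty(M)$. Test with $h\min(v^+/\varepsilon,1)\in Z_\mu$. The term containing $\mu$ is non-negative, and so is $\varepsilon^{-1}\int_{\{0<v<\varepsilon\}}\rho_ah|\nabla v|^p$. Dropping both and letting $\varepsilon\to0$ gives \eqref{eq:sub} for $v^+$ and this $h$. The inequality extends to all $0\le h\in Z$ by density. The same argument applies to $-v$.

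\step{2} We construct $\Om_\ast$. A \emph{cluster} is a finite union of pairwise disjoint closed balls in $\RR^n\setminus\{0\}$ with rational centres and radii. List the clusters as $H_1,H_2,\dots$, each appearing infinitely often. Choose $R_i\ge i$ with $H_i\subset\{1/R_i<|x|<R_i\}$. Then choose $s_i>0$ such that $s_iR_i\le2^{-i-3}$ and the shells $\{s_i/R_i\le|x|\le s_iR_i\}$ are pairwise disjoint. With $x_i:=(1-2^{-i})e_1$, put
\[
\Om_\ast:=B(0,1)\setminus\Big(\{0\}\cup\bigcup_is_iH_i\cup\bigcup_i(x_i+s_iH_i)\Big).
\]
This is a domain, being the punctured ball minus a locally finite family of disjoint closed balls.

From now on $\Om=\Om_\ast$. We use only frames of the form $(0,s_{i_k})$ in the weighted case and $(x_{i_k},s_{i_k})$ in the unweighted case, with $i_k\to\infty$. They are orthogonal to the trivial frame. On each compact subset of $M$, the set $\Om_k$ eventually coincides with the complement of $H_{i_k}$. The sequence of clusters $(H_{i_k})$ can be prescribed freely.

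\step{3} Let $0\le V\in L^\infty(\RR^n)$. We show that $\mu=\rho_aV\,dx$ is a tangent measure in such a frame, by the classical perforation of \cite{MK,CM}.

Let $\kappa$ be the $p$-capacity of the unit ball in $\RR^n$. Divide $[-k,k]^n$ into cubes $Q$ of side $1/k$, with centres $x_Q$. Choose rational $r_Q>0$ such that $\kappa k^nr_Q^{n-p}$ is within $1/k$ of the mean of $V$ on $Q$. Then
\[
V_k:=\sum_Q\kappa k^nr_Q^{n-p}\mathbf 1_Q\to V\quad\text{boundedly and a.e.,}\qquad\max_Qr_Q=o(1/k).
\]
For large $k$, the holes $\overline B(x_Q,r_Q)$ form a cluster, which we take as $H_{i_k}$.

For $0<\theta<1/2$, let $m_Q(w)$ be the mean of $w$ on $\partial B(x_Q,\theta/k)$. The trace and Poincar\'e inequalities give
\begin{equation}\label{eq:poinc}
\int_Q|w-m_Q(w)|^p\le C(\theta)k^{-p}\int_Q|\nabla w|^p .
\end{equation}
Let $\theta=\theta_k\to0$ so slowly that $C(\theta_k)k^{-p}\to0$ and $\max_Qr_Q=o(\theta_k/k)$. Put $B_Q:=B(x_Q,\theta_k/k)$ and $O_k:=\bigcup_QB_Q$. Then $|O_k\cap K|\to0$ for every compact set $K$.

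To check \ref{G1}, let $(w_k)$ be admissible with limit $w$. For large $k$, $w_k$ vanishes on the holes. Taking spherical means about $x_Q$ does not increase the $p$-energy, so the definition of capacity gives
\[
\int_{B_Q}|\nabla w_k|^p\ge\kappa r_Q^{n-p}|m_Q(w_k)|^p=\int_QV_k|m_Q(w_k)|^p .
\]
By \eqref{eq:poinc}, $\sum_Qm_Q(w_k)\mathbf 1_Q\to w$ in $L^p$. Since $\rho_a$ is continuous and positive on $M$, it follows that
\[
\liminf\int_{O_k}\rho_a|\nabla w_k|^p\ge\int\rho_aV|w|^p .
\]
Also $\mathbf 1_{\RR^n\setminus O_k}\nabla w_k\wto\nabla w$ in $L^p$, so the energy outside $O_k$ has lower limit at least $\|w\|_Z^p$. Adding the two bounds proves \ref{G1}.

To check \ref{G2}, let $\zeta_k$ equal $0$ on the holes and $1$ outside $O_k$, and let it be radial and $p$-harmonic in each remaining annulus. Then $\int_{B_Q}|\nabla\zeta_k|^p=(1+o(1))\kappa r_Q^{n-p}$ uniformly in $Q$. For $w\in C_c^\infty(M)$ we have $\int_{O_k}\rho_a|\nabla w|^p\to0$. Hence $(w\zeta_k)$ is admissible for large $k$, has limit $w$, and satisfies $\|w\zeta_k\|_Z^p\to E_\mu(w)$. As $V$ is bounded, mollification and a diagonal argument extend this to all $w\in Z$ with compact support in $M$.

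\step{4} Assume (3), and put $I(w):=\frac1p\|w\|_Z^p-\int\rho_bN(v)w$. We claim that $v$ is the unique minimizer of $I$ on
\[
\mathcal K:=\{w\in Z:|w|\le|v|\}.
\]
Given $w\in\mathcal K$, define $h_\pm:=v^\pm-\max\big(-v^\pm,\min(\pm w,v^\pm)\big)\in Z$. Then $h_\pm\ge0$, $h_\pm=0$ where $v^\pm=0$, and $v-w=h_+-h_-$. By \eqref{eq:sub},
\[
\langle I'(v),v-w\rangle=\sum_\pm\int\Big(\rho_a|\nabla v^\pm|^{p-2}\nabla v^\pm\cdot\nabla h_\pm-\rho_b(v^\pm)^{q-1}h_\pm\Big)\le0 .
\]
The claim follows from the strict convexity of $I$.

\step{5} We now penalize the constraint. Let $K_m:=\{1/m\le|x|\le m\}$, and let $w_m$ minimize on $Z$ the convex $C^1$ functional
\[
I(w)+\frac mp\int_{K_m}\rho_a\big((|w|-|v|)^+\big)^p .
\]
The minimum is at most $I(v)$. So $(w_m)$ is bounded, and each weak limit point $w$ lies in $\mathcal K$ and satisfies $I(w)\le I(v)$. By Step 4, $w_m\wto v$. The bound $I(w_m)\le I(v)$ then gives $\limsup\|w_m\|_Z\le\|v\|_Z$, so $w_m\to v$ strongly. The Euler-Lagrange equation says that $w_m=P_{\nu_m}v$, where
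\[
\nu_m:=\rho_aW_m\,dx,\qquad W_m:=m\,\mathbf 1_{K_m\cap\{|w_m|>|v|\}}\big(1-|v|/|w_m|\big)^{p-1}\in[0,m].
\]

\step{6} For each $m$, Step 3 gives a frame with tangent measure $\nu_m$. In it, $|PT_kv-T_kw_m|_q\to0$ as $k\to\infty$, by Proposition \ref{prop:add} and Lemma \ref{lem:rec}(c). Select one term of this frame for which $i_k\ge m$ and this quantity is at most $1/m$. The selected terms, indexed by $m$, form a new frame of the same kind, in which
\[
|PT_mv-T_mv|_q\le\frac1m+\|w_m-v\|_Y\to0 .
\]
Pass to a subsequence with a tangent measure $\mu$. The profile of $(PT_mv)$ is $v$ by the last display, and it is $P_\mu v$ by Proposition \ref{prop:add}. Hence $v$ solves \eqref{B}. By the converse in Theorem \ref{thm:main}, $v$ is a bubble of $\Om_\ast$. Thus (3) implies (2). \qed

\begin{thebibliography}{99}

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

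\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{First order interpolation inequalities with weights}, Compositio Math. 53 (1984), 259--275.

\bibitem{Ch} E. Chernysh, \emph{A Struwe-type decomposition result for weighted critical $p$-Laplace equations}, arXiv:2410.14861.

\bibitem{CM} D. Cioranescu and F. Murat, \emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, Vol. II, Res. Notes in Math. 60, Pitman, 1982, 98--138.

\bibitem{DD} G. Dal Maso and A. Defranceschi, \emph{Limits of nonlinear Dirichlet problems in varying domains}, Manuscripta Math. 61 (1988), 251--278.

\bibitem{DMo} G. Dal Maso and U. Mosco, \emph{Wiener's criterion and $\Gamma$-convergence}, Appl. Math. Optim. 15 (1987), 15--63.

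\bibitem{DMu} G. Dal Maso and F. Murat, \emph{Asymptotic behaviour and correctors for Dirichlet problems in perforated domains with homogeneous monotone operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997), 239--290.

\bibitem{EL} M. J. Esteban and P.-L. Lions, \emph{Existence and non-existence results for semilinear elliptic problems in unbounded domains}, Proc. Roy. Soc. Edinburgh Sect. A 93 (1982), 1--14.

\bibitem{FMW} A. Farina, C. Mercuri and M. Willem, \emph{A Liouville theorem for the $p$-Laplacian and related questions}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1711.11552.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{MK} V. A. Marchenko and E. Ya. Khruslov, \emph{Boundary Value Problems in Domains with a Fine-Grained Boundary} (in Russian), Naukova Dumka, Kiev, 1974.

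\bibitem{Me1} C. Mercuri, \emph{Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation in the plane}, arXiv:2609.34204.

\bibitem{Me2} C. Mercuri, \emph{Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation II: the degenerate elliptic case and higher dimensions}, arXiv:2611.06694.

\bibitem{MW} C. Mercuri and M. Willem, \emph{A global compactness result for the $p$-Laplacian involving critical nonlinearities}, Discrete Contin. Dyn. Syst. 28 (2010), 469--493.

\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{Sc} B. Sciunzi, \emph{Classification of positive $\D^{1,p}(\RR^N)$-solutions to the critical $p$-Laplace equation in $\RR^N$}, Adv. Math. 291 (2016), 12--23.

\bibitem{So} S. Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 319--337.

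\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

\bibitem{Ve} J. V\'etois, \emph{A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations}, J. Differential Equations 260 (2016), 149--161.

\end{thebibliography}

\end{document}
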